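# A Dichotomy for Realizability in Semantics-Guided Synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the deterministic data types for which realizability in semantics-guided synthesis is decidable. Take any such type with finitely many operations and tests, and add three Boolean variables. If the type behaves like a finite automaton, realizability is decidable in linear time. In every other case it is undecidable, already for loop-free programs that hold one value of the type and never copy it, reset it, or branch on it. For specifications that quantify over all inputs, we characterize the first-order theories with a decidable realizability problem. We also characterize those in which finitely many examples suffice to refute a task. Finally, we show that the first dichotomy fails if tests cannot be negated or commands are non-deterministic.

## 1 Introduction

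Syntax-guided synthesis (SyGuS) [1] asks for an expression that is generated by a grammar and meets a specification in an SMT theory. Semantics-guided synthesis (SemGuS) [14] lets the user define the meaning of the language as well. One can then ask for imperative programs over whatever data the application needs. The central algorithmic problem is *realizability*: does the grammar generate a correct program?

Meyer, Tepe, and Wolff [17] approach this problem with realizability logic, which reasons about all programs of a sketch at once. The data domain is a parameter of their work, and the logic is sound and complete for every choice of it. Their algorithm, however, is not a decision procedure. It takes loop invariants and summaries of non-terminals from the user, and it may diverge on a wrong summary. Unrealizability logic [13] depends on similar annotations. For which semantics can realizability be decided without such help?

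So far, this has been answered one domain at a time. Finite domains are decidable [4, 13, 16]. Uninterpreted functions, arrays, bit-vectors with concatenation, and integer arithmetic are not [4, 12, 13, 15]. The negative results exploit the structure of the domain at hand. They leave open whether some weaker infinite-state data type admits synthesis, in the way that stacks and single counters admit verification.

Our contribution is a dichotomy that covers all deterministic data types. A data type consists of finitely many operations and tests on an arbitrary set of states. Programs hold one value of the type and three Boolean variables.

> *If the reachable states show finitely many behaviors, realizability is decidable in linear time. Otherwise, it is undecidable.*

The lower bound uses neither loops nor branching on the data, so checking a candidate program is a finite evaluation. The undecidability is due to the search alone.

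The proof has to simulate counters in a data type about which nothing is known. There may be no equality test and no way to undo an operation. We represent the number $n$ by a *pair* of states whose shortest distinguishing sequence of operations has length $n$. An upper bound on this distance is certified by one sequence, and a lower bound by a tree of all shorter sequences. We let the synthesized program be this tree, and we run an upper-bound certificate for a second pair along each of its branches. The result is a sketch that is realizable exactly when one distance is at most the other.

The simulation needs several states at a time, while the program holds only one. The missing storage comes from demonic choice. An assertion in a proof outline is a *set* of states, and the synthesizer has to commit to one continuation for all of them. Boolean variables can label the members of this set, which then serve as registers. Figure 1 shows this for a counter and one Boolean variable.

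```
{ (x=5, b=0), (x=10, b=1) }
(assume b=0; inc) + assume b=1;      // increment register 0
{ (x=6, b=0), (x=10, b=1) }
assume b=0; (skip + b:=1)            // copy register 0 to register 1
{ (x=6, b=0), (x=6, b=1) }
```
*Figure 1. A predicate used as two registers. No single execution copies the counter.*

One may object that the dichotomy fixes the initial state, whereas logical specifications range over all inputs. This does change the boundary: a counter that can only be decremented is finite-state on each input, but not uniformly. Our second contribution is the dichotomy for all inputs, for programs over an arbitrary first-order theory. The new ingredient is a filter that lets the synthesizer discard inputs, but never all of them.

One may also object to the assumptions that operations are deterministic and that tests can be negated. Our third contribution shows that neither can be dropped.

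The results are organized as follows.

- Section 3 gives sketches that simulate a two-counter machine in any data type.
- Section 4 proves the dichotomy for data types. It follows that no infinite-state data type has a complete, checkable proof system for unrealizability.
- Section 5 characterizes the theories with decidable realizability, and those in which unrealizability is always witnessed by finitely many examples.
- Section 6 constructs infinite-state semantics outside our assumptions for which realizability is decidable.
- Section 7 applies the results to common data domains.

## 2 Preliminaries

We use the programs and sketches of [17], with commands that come from a data type.

### 2.1 Parameters

A *data type* $D=(\mathit{States},\mathit{Ops},\mathit{Tests})$ has a set of states, a finite non-empty set of operations, and a finite non-empty set of tests. An operation is a total function on states, and a test is a set of states. We make no assumption of computability. We write $\sigma\cdot w$ for the result of applying $w\in\mathit{Ops}^*$ to $\sigma$, and $\mathit{obs}(\sigma)$ for the set of tests that $\sigma$ satisfies.

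### 2.2 Programs and Sketches

Sketches are built from commands and non-terminals:

$$\mathit{sketch} ::= \mathtt{com}\ \mid\ \mathit{sketch};\mathit{sketch}\ \mid\ \mathit{sketch}+\mathit{sketch}\ \mid\ \mathit{sketch}^*\ \mid\ N .$$

A *program* is a sketch without non-terminals. Its executions are the words it denotes as a regular expression. A command maps a state to a set of states or to $\mathit{fail}$. If their condition is false, `assume` blocks and `assert` fails. A program is *safe* from a set $r$ of states if no execution fails when started in $r$. Choices are therefore demonic.

A *task* consists of a sketch and finitely many productions $N::=\mathit{sketch}$. The set $\mathit{drv}(\mathit{sketch})$ contains the programs, viewed as syntax trees, that result from rewriting the non-terminals. Different occurrences are rewritten independently. The task is *realizable* from $r$ if one of these programs is safe from $r$. In the notation of [17], this is $\models_a\langle\{r\}\rangle\,\mathit{sketch}\,\langle\{\mathit{true}\}\rangle$. Other postconditions can be written as final assertions.

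A task is *simple* if its sketch and all right-hand sides have the form

$$\tau ::= p\ \mid\ N\ \mid\ p;\tau\ \mid\ \tau+\tau ,$$

where $p$ is a loop-free program. So there are no loops, and non-terminals occur only in tail position.

The problem $\mathrm{Real}(D,\sigma_0,k)$ is realizability for programs with one value of $D$ and $k$ Boolean variables. The commands are `skip`, the operations, assignments of constants to Boolean variables, and `assume` and `assert` on tests, Boolean variables, and their negations. The precondition is $\{\sigma_0\}\times\{0,1\}^k$.

### 2.3 Distances

The *distance* of two states is

$$d(\sigma,\sigma')=\min\{\,|w| \mid \mathit{obs}(\sigma\cdot w)\ne \mathit{obs}(\sigma'\cdot w)\,\}\in\mathbb N\cup\{\infty\}.$$

It is $0$ if the observations differ. Otherwise,

$$d(\sigma,\sigma')=1+\min_{a\in \mathit{Ops}} d(\sigma\cdot a,\sigma'\cdot a). \tag{1}$$

States at distance $\infty$ are *equivalent*, and by *classes* we mean the classes of this equivalence. We call $D$ *finite-state from $\sigma_0$* if the states reachable from $\sigma_0$ fall into finitely many classes. The following facts go back to Moore [19].

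**Lemma 1.** *Let $X$ be a set of states that is closed under the operations, and let $\Delta(X)$ be the set of finite distances between its elements.*

1. *$\Delta(X)$ is downward closed.*
2. *If $n\notin\Delta(X)$, then $X$ has at most $B(n)$ classes, where $B(n)$ depends only on $n$, $|\mathit{Ops}|$, and $|\mathit{Tests}|$.*
3. *If $X$ has at most $m$ classes, then $m\notin\Delta(X)$.*

*In particular, $X$ has infinitely many classes if and only if $\Delta(X)=\mathbb N$.*

*Proof.* The first claim follows from (1). If $n\notin\Delta(X)$, all finite distances are below $n$. The class of a state is then determined by its observations after words of length below $n$, which gives the second claim. For the third, consider the equivalence relations "$d\ge j$" on $X$. The relation for $j+1$ strictly refines the one for $j$ whenever $j\in\Delta(X)$. So $m\in\Delta(X)$ implies that there are at least $m+2$ classes. ∎

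## 3 Counting with Distances

We simulate a two-counter machine by a sketch that has several registers. Section 4 will remove the registers.

### 3.1 Register Sketches

There are eight registers, grouped into four *pairs* $S,X_1,X_2,Y$. Pair $P$ consists of the registers $P^0$ and $P^1$. A valuation $\rho$ assigns a state of $D$ to every register. The commands are `skip`, $R:=R\cdot a$, $R:=R'$ for $R\neq R'$, and assertions $t(R)$ and $\neg t(R)$ for tests $t$.

The abbreviations $P:=P\cdot a$ and $P:=Q$ act on both components. We write $d(P)$ for the distance of the two states in $P$, and $d(P\cdot a)$ for their distance after applying $a$ to both.

For $o,o'\subseteq\mathit{Tests}$, a sequence of assertions can check that $\mathit{obs}(P^0)=o$ and $\mathit{obs}(P^1)=o'$. We write $\mathsf{same}(P)$ for such a sequence with $o=o'$, and $\mathsf{diff}(P)$ for one with $o\ne o'$. A right-hand side that contains these abbreviations, or a free operation $a$, index $j\in\{0,1\}$, or test $t$, stands for one production per instance. The synthesizer picks the instance. It can thus pass $\mathsf{same}(P)$ if and only if $d(P)>0$, and $\mathsf{diff}(P)$ if and only if $d(P)=0$.

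All commands are deterministic and all sketches will be simple. Realizability from a single valuation therefore follows the syntax:

- A non-terminal is realizable if and only if one of its right-hand sides is.
- $\tau_1+\tau_2$ is realizable if and only if both branches are.
- $\mathtt{com};\tau$ is realizable if and only if the command does not fail and $\tau$ is realizable from the resulting valuation.

### 3.2 Comparing Distances

For distinct pairs $P,Q$, we define two non-terminals. The sums are demonic choices over all $b\in\mathit{Ops}$.

$$
\begin{aligned}
\mathsf{Le}(P,Q) ::={}& \mathsf{diff}(P)\ \ \big|\ \ \mathsf{same}(Q);\ P:=P\cdot a;\ \textstyle\sum_{b}\big(Q:=Q\cdot b;\ \mathsf{Le}(P,Q)\big)\\[1mm]
\mathsf{Succ}(P,Q) ::={}& \mathsf{same}(Q);\ \Big(\textstyle\sum_{b}\big(Q:=Q\cdot b;\ \mathsf{Le}(P,Q)\big)\ +\ \big(Q:=Q\cdot a;\ \mathsf{Le}(Q,P)\big)\Big)
\end{aligned}
$$

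In $\mathsf{Le}(P,Q)$, the synthesizer tries to tell the states in $P$ apart before the demon can tell those in $Q$ apart.

**Lemma 2 (Comparison).**

1. *$\mathsf{Le}(P,Q)$ is realizable from $\rho$ if and only if $d(P)<\infty$ and $d(P)\le d(Q)$. In this case, there is a safe program whose executions apply at most $d(P)$ operations to each register.*
2. *$\mathsf{Succ}(P,Q)$ is realizable from $\rho$ if and only if $d(Q)=d(P)+1<\infty$. In this case, at most $d(Q)$ operations per register suffice.*

*Proof.* (1) Consider a safe program and proceed by induction on its derivation. If it starts with the first production, then $d(P)=0$. If it starts with the second, then $d(Q)>0$. The induction hypothesis shows that $d(P\cdot a)$ is finite and at most $d(Q\cdot b)$ for all $b$. By (1),

$$d(P)\le 1+d(P\cdot a)\le 1+\min_b d(Q\cdot b)=d(Q),$$

and $d(P)$ is finite.

For the converse, we use induction on $n=d(P)$. For $n=0$, take the first production. For $n>0$, we have $d(Q)>0$, so $\mathsf{same}(Q)$ can be passed. Choose $a$ with $d(P\cdot a)=n-1$. Every $b$ satisfies $d(Q\cdot b)\ge n-1$, so the hypothesis applies to all branches. It also gives the bound on the number of operations.

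(2) The assertions can be passed if and only if $d(Q)>0$, and then $\min_b d(Q\cdot b)=d(Q)-1$. By the first claim, the sum is realizable if and only if $d(P)$ is finite and $d(P)\le d(Q)-1$. Given that $d(P)$ is finite, the last branch is realizable for some $a$ if and only if $d(Q)-1\le d(P)$. Each branch applies one operation, followed by at most $d(P)$ more. ∎

### 3.3 Simulating Counter Machines

A two-counter machine $M$ is deterministic and starts with both counters at zero. An instruction increments a counter, tests a counter for zero and decrements it if it is positive, or halts. Halting is complete for the recursively enumerable sets [18].

We keep counter $i$ as the distance $d(X_i)$. Rather than computing the next value, the synthesizer guesses a new pair, and one demonic branch checks the guess. For a sketch $\tau$, let $\mathsf{guess}[\tau]$ abbreviate $Y:=S;\,G_\tau$, with the fresh non-terminal

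$$G_\tau::=\tau\ \ \big|\ \ Y^j:=Y^j\cdot a;\ G_\tau .$$

So $\mathsf{guess}[\tau]$ is realizable if and only if $\tau$ is realizable after loading $Y$ with $(S^0\cdot u,\,S^1\cdot u')$ for some words $u,u'$. Every location $\ell$ of $M$ gets a non-terminal $N_\ell$.

| Instruction at $\ell$ | Right-hand sides of $N_\ell$ |
|---|---|
| increment $i$, go to $\ell'$ | $\mathsf{guess}[\,\mathsf{Succ}(X_i,Y)+(X_i:=Y;\,N_{\ell'})\,]$ |
| if $i$ is zero go to $\ell'$, else decrement and go to $\ell''$ | $\mathsf{diff}(X_i);N_{\ell'}$ and $\mathsf{guess}[\,\mathsf{Succ}(Y,X_i)+(X_i:=Y;\,N_{\ell''})\,]$ |
| halt | `skip` |

With $\ell_0$ the initial location, the sketch of interest is

$$\mathsf{Sim}_M=\mathsf{guess}[\,\mathsf{diff}(Y);\ X_1:=Y;\ X_2:=Y;\ N_{\ell_0}\,].$$

It never writes $S$, and it writes all other registers before reading them. Let $\mathit{range}(\rho)$ be the set of finite distances $d(\rho(S^0)\cdot u,\,\rho(S^1)\cdot u')$, where $u,u'$ are arbitrary words.

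**Lemma 3 (Simulation).**

1. *$\mathsf{Sim}_M$ is realizable from $\rho$ if and only if $M$ halts and all counter values in its run belong to $\mathit{range}(\rho)$.*
2. *Suppose $d(S)=e<\infty$ and $M$ halts with counter values at most $e$. Then some program in $\mathit{drv}(\mathsf{Sim}_M)$ is safe from $\rho$ and only tests states $S^j\cdot w$ with $|w|\le 2e$.*

*Proof.* (1) We claim the following for valuations with $d(X_1)=c_1$ and $d(X_2)=c_2$ in the range. The non-terminal $N_\ell$ is realizable if and only if the run from $(\ell,c_1,c_2)$ halts and stays in the range.

Consider an increment. By Lemma 2, the left branch is realizable if and only if the guess satisfies $d(Y)=c_i+1$. Such a guess exists if and only if $c_i+1$ is in the range. The right branch starts from the same valuation as the left. It therefore enters $N_{\ell'}$ with the incremented counter.

Consider a test. The assertions in the first right-hand side can be passed if and only if $c_i=0$. The check in the second is realizable if and only if $c_i>0$ and $d(Y)=c_i-1$.

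In both cases, passing the checks amounts to taking the next step of $M$ within the range. The claim follows by induction on the derivation in one direction, and on the length of the run in the other. The initial guess has to be a pair at distance $0$, which establishes the initial configuration.

(2) Let $v$ be a shortest word that distinguishes the states in $S$, so $|v|=e$. For $c\le e$, applying the first $e-c$ letters of $v$ to both states yields a pair at distance exactly $c$. Use these pairs for all guesses. By Lemma 2, the checks need at most $e$ further operations. ∎

### 3.4 Example: A Counter That Tests for Squares

Let the states be the natural numbers, with an increment and the test "is a square". The pair $P=(7,10)$ has distance $2$, and $Q=(5,10)$ has distance $4$.

A safe program for $\mathsf{Le}(P,Q)$ asserts that neither component of $Q$ is a square and increments all four registers. It does this twice. Now $P=(9,12)$, and the program asserts that only the first component is a square.

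For $\mathsf{Le}(Q,P)$, the synthesizer is stuck after the same two rounds. The pair $Q=(7,12)$ does not pass $\mathsf{diff}$, and $P$ no longer passes $\mathsf{same}$. With more than one operation, the programs become trees whose size is exponential in the distance.

## 4 The Dichotomy for Data Types

We return to programs that hold a single value.

**Theorem 4 (Dichotomy).** *Let $D$ be a data type and $\sigma_0$ a state.*

1. *If $D$ is finite-state from $\sigma_0$, then $\mathrm{Real}(D,\sigma_0,k)$ is decidable in linear time for every fixed $k$.*
2. *Otherwise, the halting problem reduces to $\mathrm{Real}(D,\sigma_0,3)$. The reduction produces simple tasks in which tests occur only in assertions. It depends only on the names of the operations and tests.*

### 4.1 Hiding Registers in a Predicate

*Proof of Theorem 4(2).* Identify the eight registers with the valuations of three Boolean variables. We represent a register valuation $\rho$ by the predicate

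$$r_\rho=\{\,(\rho(R),R)\mid R\in\{0,1\}^3\,\}.$$

Let $\mathsf{at}\,R$ be the sequence of three assumptions that the Boolean variables spell $R$. Let $\mathsf{off}\,R$ be the choice among the three negated assumptions. Let $\mathsf{set}\,R$ assign $R$ to the Boolean variables. We translate the register commands into loop-free programs, where $\varphi$ is a test or its negation:

$$
\begin{aligned}
R:=R\cdot a\quad&\mapsto\quad(\mathsf{at}\,R;\ a)+\mathsf{off}\,R\\
\mathtt{assert}\ \varphi(R)\quad&\mapsto\quad(\mathsf{at}\,R;\ \mathtt{assert}\ \varphi)+\mathsf{off}\,R\\
R:=R'\quad&\mapsto\quad\mathsf{off}\,R;\ \big(\mathtt{skip}+(\mathsf{at}\,R';\ \mathsf{set}\,R)\big).
\end{aligned}
$$

The first two programs only affect the element of $r_\rho$ labeled by $R$. The third removes this element, keeps all others, and adds $(\rho(R'),R)$. So a command fails on $\rho$ if and only if its translation has a failing execution from $r_\rho$. If the command leads to $\rho'$, then the states reached by its translation from $r_\rho$ are exactly those in $r_{\rho'}$.

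Replace every command in $\mathsf{Sim}_M$ and in the productions by its translation. The resulting task is simple, and it derives exactly the translations of the programs in $\mathit{drv}(\mathsf{Sim}_M)$. A program is safe from a union of states if and only if it is safe from each of them. An induction on the program therefore shows that it is safe from $\rho$ if and only if its translation is safe from $r_\rho$.

The precondition $\{\sigma_0\}\times\{0,1\}^3$ is $r_\rho$ for the valuation $\rho$ that maps all registers to $\sigma_0$. Here, $\mathit{range}(\rho)$ is the set of finite distances between reachable states, which is $\mathbb N$ by Lemma 1. By Lemma 3, the translated task is realizable if and only if $M$ halts. ∎

### 4.2 Finite-State Data Types

Decidability over finite domains is known [13, 16]. The form we need follows from saturating the rules of realizability logic. We prove it in Appendix A.

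**Lemma 5.** *Over a possibly non-deterministic semantics with $n$ states, realizability can be decided in time $2^{O(n)}\cdot|\mathit{task}|$.*

*Proof of Theorem 4(1).* Equivalent states satisfy the same tests and have equivalent successors. Replacing the reachable states by their classes therefore preserves safety. For fixed $D$, $\sigma_0$, and $k$, this quotient is a fixed finite semantics, and Lemma 5 applies. ∎

### 4.3 Discussion

**On proof systems.** Let $D$ not be finite-state from $\sigma_0$, and consider any sound proof system for unrealizability whose proofs can be checked by an algorithm. The machines whose tasks it refutes form a recursively enumerable set of non-halting machines. Hence it misses some non-halting $M$. By Lemma 3, the task for this $M$ is unrealizable under *every* interpretation of the operations and tests. The semantic completeness theorems for program logics thus cannot be made effective for any such $D$.

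**On search-based synthesis.** If the operations and tests are computable, loop-free candidates can be checked by evaluation. For an infinite-state type, realizability of simple tasks is then $\Sigma^0_1$-complete. In particular, the size of the smallest solution has no computable bound.

**On the assumptions.** The lower bound persists when further commands are added, including non-deterministic ones, since the sketches need not use them. We do not know the least number of Boolean variables for which the theorem holds.

## 5 The Dichotomy for Theories

We turn to specifications over all inputs. A *theory* $\mathcal T$ is a non-empty class of structures over a finite signature with at least one relation symbol. Equality is available only if it belongs to the signature. Programs have finitely many variables. Their commands are `skip`, the assignments $x:=y$ and $x:=f(\bar y)$, and `assume` and `assert` on literals $R(\bar y)$ and $\neg R(\bar y)$. An *input* is a structure in $\mathcal T$ together with values for the variables. The problem $\mathrm{Real}(\mathcal T)$ asks whether a task is realizable from the set of all inputs.

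For $k\geq 1$ variables, the inputs form a data type $\mathcal T_k$. Its operations are the assignments and its tests are the atoms $R(\bar y)$. We call $\mathcal T$ *register-finite* if every $\mathcal T_k$ has finitely many classes. Equivalently, straight-line programs with $k$ variables can test only finitely many conditions, up to equivalence in $\mathcal T$.

**Theorem 6 (Theories).** *$\mathrm{Real}(\mathcal T)$ is decidable if and only if $\mathcal T$ is register-finite and quantifier-free satisfiability in $\mathcal T$ is decidable. If $\mathcal T_k$ has infinitely many classes, then realizability is undecidable for simple tasks with $8k$ variables.*

**Theorem 7 (Examples).** *$\mathcal T$ is register-finite if and only if every unrealizable task is already unrealizable from some finite set of inputs.*

### 5.1 Filtering Inputs

Suppose $\mathcal T_k$ has infinitely many classes. We implement the eight registers as blocks of $k$ variables, and we now also use assumptions on tests. All registers hold states over the same structure, so we need pairs of this kind.

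**Lemma 8.** *Every $n\in\mathbb N$ is the distance of two states of $\mathcal T_k$ over the same structure.*

*Proof.* Suppose $n$ is not. By Lemma 1(2), the states over one structure form at most $B(n)$ classes. The states over any two structures then form at most $2B(n)$ classes. By Lemma 1(3), no two states of $\mathcal T_k$ have distance $2B(n)$. By Lemma 1(2), $\mathcal T_k$ has finitely many classes, a contradiction. ∎

The pair $S$ is now chosen by the demon. It may be useless for the simulation because its distance is too small or infinite. The synthesizer must be able to discard such inputs without being able to discard all inputs. We let it assume that $S$ is not distinguished by words of its choice. For each letter it spends, the demon gains one step to distinguish a copy of $S$.

Let $\mathsf{agree}(P)$ and $\mathsf{differ}(P)$ be loop-free programs that assume $d(P)>0$ and $d(P)=0$, respectively. They are choices over all suitable pairs of observations. Let $\mathsf{step}=\mathtt{skip}+\sum_b X_1:=X_1\cdot b$. For a sketch $\tau$, define

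$$
\begin{aligned}
\mathsf{Filter}[\tau] &= X_1:=S;\ \mathsf{step};\ A\\
A &::= Y:=S;\ E\ \ \big|\ \ \mathsf{differ}(X_1);\ \tau\\
E &::= Y:=Y\cdot a;\ \mathsf{step};\ E\ \ \big|\ \ \mathsf{agree}(Y);\ A .
\end{aligned}
$$

A derivation chooses finitely many words $z_1,\dots,z_m$ and a program $q\in\mathit{drv}(\tau)$. The code before $q$ contains no assertions, does not write $S$, and has $L=1+\sum_i|z_i|$ copies of $\mathsf{step}$. We say that an input is *admitted* if some execution reaches $q$. This is the case if and only if

$$\text{no } z_i \text{ distinguishes the states in } S,\qquad\text{and}\qquad d(S)\le L. \tag{2}$$

Since $L>|z_i|$ for all $i$, an input with $d(S)=L$ satisfies (2). By Lemma 8, *every filter admits some input*.

*Proof of Theorem 7.* If $\mathcal T$ is register-finite, take one input from each class. Equivalent inputs are safe for the same programs, so this finite set suffices.

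Otherwise, consider $\mathsf{Filter}[\tau]$ where $\tau$ asserts an atom and its negation. The task is unrealizable, because some input is always admitted. Given finitely many inputs, choose a distinguishing word for each one with $d(S)<\infty$. By (2), none of the given inputs is admitted, and the program is safe from them. ∎

### 5.2 Proof of Theorem 6

*Undecidability.* Different admitted inputs may need different simulations. We therefore allow a case distinction on tests of $S$:

$$
\begin{aligned}
C &::= \mathsf{Sim}_M\ \ \big|\ \ Y:=S;\ C'\\
C' &::= Y^j:=Y^j\cdot a;\ C'\ \ \big|\ \ (\mathtt{assume}\ t(Y^j);\ C)+(\mathtt{assume}\ \neg t(Y^j);\ C).
\end{aligned}
$$

The programs derived from $C$ are the finite decision trees over the tests $t(S^j\cdot w)$ whose leaves are programs in $\mathit{drv}(\mathsf{Sim}_M)$. We show that $\mathsf{Filter}[C]$ is realizable if and only if $M$ halts.

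Consider a safe program. Its filter admits some input, and this input reaches a leaf of the decision tree. The program at the leaf is safe from the valuation reached. By Lemma 3(1), $M$ halts.

Conversely, let $M$ halt with counter values at most $n$. Choose all words of length below $n$ for the filter. By (2), admitted inputs satisfy $n\le d(S)\le L$. Let the decision tree query $t(S^j\cdot w)$ for all $t$, $j$, and $|w|\le 2L$.

For each leaf that is reached by an admitted input, fix one such input and place the program from Lemma 3(2) at the leaf. This program only performs tests that the tree has queried. It is therefore safe for all inputs that reach the leaf. At least one leaf is of this kind, so $\mathit{drv}(\mathsf{Sim}_M)$ is non-empty, and we fill the remaining leaves arbitrarily. The resulting program is safe.

*Satisfiability is necessary.* Given a conjunction of literals, write a straight-line program that evaluates the terms, assumes the literals, and then fails. It is safe if and only if the conjunction is unsatisfiable. Quantifier-free formulas reduce to this case by disjunctive normal form.

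*Decidability.* Suppose both conditions hold, and consider a task with $k$ variables. Start with the atoms over these variables. Close this set under weakest preconditions of assignments, adding a formula only if it is not equivalent to an earlier one. Equivalence is decided by satisfiability queries. Each formula obtained defines a union of classes of $\mathcal T_k$, so the process ends with a finite set $\Phi$.

The satisfiable truth assignments to $\Phi$ can be computed. Such a truth assignment determines all tests, as well as the truth assignment that holds after each operation. They thus form a finite semantics with the same safe programs. Apply Lemma 5 with all of them as the precondition. ∎

## 6 Safety Without Negation

The comparison of distances asserts both tests and their negations. We show that this is essential, even in the presence of loops and arbitrary recursion.

### 6.1 An Infinite-State Semantics with Decidable Realizability

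For $F\subseteq\mathbb N$, consider a counter $x$ that starts at $0$. Its only commands are `inc` and $\mathtt{assert}\ x\notin F$. Programs may also use any number of Boolean variables. With $F$ as its test, the counter is finite-state if and only if $F$ is ultimately periodic.

**Theorem 9 (Negation-Needed).** *There is a decidable set $F$ that is not ultimately periodic and for which realizability is decidable.*

We use two results on monadic second-order logic (MSO) over finite trees. Satisfiability is decidable [22]. Moreover, given a formula $\psi(Z)$, it is decidable whether there is a bound $b$ such that every tree satisfies $\exists Z.\,|Z|\le b\wedge\psi(Z)$. The latter is a case of the boundedness theorem for cost monadic logic by Colcombet and Löding [5].

*Proof.* Call a prefix of an execution *feasible* if it passes the Boolean assumptions for some initial values of the Boolean variables. Let $O(p)$ contain the numbers of increments in the feasible prefixes of program $p$ that end at a counter assertion. Then $p$ is safe if and only if its Boolean assertions hold on all feasible prefixes and $O(p)\cap F=\emptyset$. The set $O(p)$ is computable and ultimately periodic, since it is the length set of a regular language.

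Fix the number $k$ of Boolean variables. Feasible prefixes are paths in the product of the control-flow graph with $\{0,1\}^k$, and this graph is MSO-definable in the syntax tree. Hence MSO can express that the Boolean assertions hold, and that $n\in O(p)$ for a given $n$. It can also express that $O(p)$ is finite: no cycle with an increment lies on a path from the start to a counter assertion. The programs of a task form a regular tree language.

Enumerate all tasks. We construct $F$ in stages. At stage $i$, the set $F$ has been fixed below some number $a$, initially $0$. Let $\mathcal P$ consist of the programs $p$ of task $i$ whose Boolean assertions hold, for which $O(p)$ is finite, and for which $O(p)$ avoids $F\cap[0,a)$. This set is MSO-definable. Define

$$m(p)=\min\{\,n\in O(p)\mid n\ge a\,\}\in\mathbb N\cup\{\infty\}.$$

We can decide whether $m$ has a finite bound on $\mathcal P$. Consider the feasible prefixes that perform at least $a$ increments and end at a counter assertion. Let $c(p)$ be the least size of a set $Z$ of positions that contains all increments of one such prefix. Clearly, $c(p)\le m(p)$.

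For the converse, fix an optimal $Z$. A shortest such prefix with increments in $Z$ does not repeat a triple of position, Boolean valuation, and $\min(x,a)$. Hence $m(p)\le 2^k(a+1)\,c(p)$. So $m$ is bounded on $\mathcal P$ if and only if $c$ is, which is decidable by [5].

- If $m$ is bounded, find a bound $b\ge a+i$ by successive satisfiability checks. Put $[a,b]$ into $F$, leave $b+1$ out, and start the next stage at $b+2$.
- If $m$ is unbounded, find $p\in\mathcal P$ with $m(p)>a+i$ by enumeration. Put $[a,a+i]$ into $F$. Leave out all larger numbers up to $b=\max(O(p)\cup\{a+i+1\})$, and start the next stage at $b+1$.

The construction is effective, so $F$ is decidable. It contains arbitrarily long intervals and has an infinite complement, so it is not ultimately periodic.

In the second case, $p$ is safe and task $i$ is realizable. In the first case, suppose task $i$ had a safe program $p$. Every infinite ultimately periodic set meets $F$, so $O(p)$ is finite and $p\in\mathcal P$. But then $m(p)\in[a,b]\subseteq F$, a contradiction. Running the construction up to stage $i$ therefore decides task $i$. ∎

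The same set $F$ shows that determinism is needed, even if tests can be negated. Take the states $\mathbb N\cup\{\mathit{good},\mathit{bad}\}$, the command `inc`, and the single test "is $\mathit{bad}$". Add a command `probe` that maps $n\notin F$ to $\{\mathit{good}\}$ and $n\in F$ to $\{\mathit{good},\mathit{bad}\}$. Both commands leave $\mathit{good}$ and $\mathit{bad}$ unchanged. The failing executions do not form a regular language.

Realizability for this semantics reduces to Theorem 9. Two further Boolean variables record whether the state is a number, $\mathit{good}$, or $\mathit{bad}$. On a number, the probe picks either outcome and freezes the counter. An execution that picked $\mathit{bad}$ is real if and only if $x\in F$. So a violated assertion is replaced by $\mathtt{assert}\ x\notin F$ if the record is $\mathit{bad}$, and by a Boolean failure otherwise.

### 6.2 Well-Structured Semantics

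For simple tasks, there are also natural decidable cases. Call a semantics *well-structured* [9] if every command has a finite, computable result on each state, and there is a decidable well-quasi-order $\preceq$ with the following property. Whenever $\sigma\preceq\sigma'$ and a command does not fail on $\sigma'$, it does not fail on $\sigma$, and every successor of $\sigma$ is below a successor of $\sigma'$. Petri nets with Boolean variables are an example, when assertions are upper bounds on the marking.

**Proposition 10.** *For a well-structured semantics, realizability of simple tasks from finite preconditions is decidable.*

The proof is a standard subsumption argument and is given in Appendix A. Together with Theorem 9, it shows that the boundary of Theorem 4 does not carry over to arbitrary semantics in the sense of [17]. We do not have a classification for that setting.

## 7 Application: Common Data Domains

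For a single value and three Boolean variables, Theorem 4 yields the following. In all four cases, the verification of a given program with loops is decidable. For the last row, this follows from [8].

| Data type | Realizability |
|---|---|
| any fixed finite type | linear time |
| a stack with push, pop, and tests on the top | undecidable |
| a counter with increment, decrement, and zero test | undecidable |
| a counter with increment and a test for squares | undecidable |

More generally, take words over a finite alphabet as states, appending a letter as operations, and membership in a language as the test. Realizability is decidable if and only if the language is regular.

For a fixed set of pointers, the memory-reclamation types in the case study of [17] form a finite domain. By Lemma 5, that setting needs no annotations in principle.

By Theorem 6, realizability is decidable for the theories of equality, linear orders, fixed-width bit-vectors, and Boolean algebras. It is undecidable for linear arithmetic, strings, and uninterpreted functions. It is also undecidable for the natural numbers with only a predecessor and a zero test, although every single input of this theory reaches finitely many states. By Theorem 7, each of the undecidable theories has an unrealizable task that no finite set of examples refutes.

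## 8 Related Work

Caulfield et al. [4] initiated the study of decidability for SyGuS. They prove undecidability for uninterpreted functions, arrays, and bit-vectors with concatenation, and decidability for finite domains. Kim, D'Antoni, and Reps [13] prove undecidability for loop-free integer programs and decidability over finite domains. Kim [12] locates synthesis over the integers in the arithmetical hierarchy. Each of these lower bounds concerns a particular domain. Theorems 4 and 6 classify all data types and all theories, for the imperative language of [17].

The known decidable classes over infinite domains restrict the programs. Krogmeier et al. [15] decide realizability for coherent uninterpreted programs, whose executions can be checked by a finite automaton. They build on Madhusudan's use of tree automata for Boolean programs [16]. Hu et al. [11] decide SyGuS for conditional linear integer arithmetic on finitely many examples. There, the number of evaluations of a candidate is fixed by the task. Our lower bounds rely on a number of executions that grows with the candidate.

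Closest in spirit is the theorem of Zetzsche, Kuske, and Lohrey [23] that Boolean operations and rational transductions generate the arithmetical hierarchy from any non-regular language. The idea of drawing counter values from the Myhill–Nerode equivalence of an arbitrary language is theirs. Bojańczyk et al. [3] prove a related result for extensions of MSO over infinite words. Those settings offer nested negation and quantification. A realizability question has a single alternation, and each execution follows one sequence of operations. This is why we compare distances rather than test classes for equality. Lemma 2 can be read as Moschovakis's stage comparison [20], applied to Moore's partition refinement [19].

The connection between sketches and games with imperfect information [21] is pointed out in [17]. Hidden control states have been used before to simulate counter machines with one weight [6] and to obtain undecidability with a hidden stack [2]. Section 4.1 shows that the effect does not depend on the kind of storage. Theorem 9 is reminiscent of the sparse predicates with a decidable monadic theory found by Elgot and Rabin [8].

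## A Proofs

### A.1 Proof of Lemma 5

For every subterm $\tau$ of the task and all sets of states $r,s$, introduce a propositional variable $V(r,\tau,s)$. It is meant to say that some program in $\mathit{drv}(\tau)$ is safe from $r$ and only ends in states from $s$. We use the following Horn clauses, which are the rules of [17] for singleton selections:

- $V(r,\mathtt{com},s)$, if the command does not fail on $r$ and all successors are in $s$.
- $V(r,\tau_1,t)\wedge V(t,\tau_2,s)\Rightarrow V(r,\tau_1;\tau_2,s)$, for every set $t$.
- $V(r,\tau_1,s)\wedge V(r,\tau_2,s)\Rightarrow V(r,\tau_1+\tau_2,s)$.
- $V(i,\tau,i)\Rightarrow V(r,\tau^*,s)$, for $r\subseteq i\subseteq s$.
- $V(r,\tau,s)\Rightarrow V(r,N,s)$, for every production $N::=\tau$.

Each clause preserves the intended meaning, so all variables in the least model are true. Conversely, let $p\in\mathit{drv}(\tau)$ be safe from $r$ and end in $s$. We derive $V(r,\tau,s)$ by induction on the derivation of $p$. For a sequence, let $t$ be the set of states reached by the first part. For a loop, let $i$ be the set of states reached from $r$ by iterating the body. The other cases are immediate.

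The task is realizable from $r$ if and only if the least model contains $V(r,\mathit{sketch},s)$ for the set $s$ of all states. There are $O(8^n\cdot|\mathit{task}|)$ clauses, and the least model can be computed in time linear in their size [7]. ∎

### A.2 Proof of Proposition 10

For finite sets of states, write $r\sqsubseteq r'$ if every state in $r$ is below a state in $r'$. This is a well-quasi-order by Higman's lemma [10]. By induction on executions, a program that is safe from $r'$ is also safe from $r$.

We explore an AND-OR tree with nodes $(\tau,r)$. A non-terminal is an OR over its productions, and a choice is an AND over its branches. For a loop-free program $p$, we compute whether it fails from $r$ and, if not, the finite set $r'$ of resulting states. A failure is rejected. Otherwise, $(p,r)$ is accepted and $(p;\tau,r)$ has the child $(\tau,r')$. We also reject a node $(N,r')$ that has a proper ancestor $(N,r)$ with $r\sqsubseteq r'$.

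An infinite branch would visit some non-terminal infinitely often and would therefore be cut. As the tree is finitely branching, it is finite. If the root is accepted, the choices at the OR-nodes derive a safe program.

Conversely, take a safe program with a smallest derivation. Suppose it reaches $(N,r)$ and, further down, $(N,r')$ with $r\sqsubseteq r'$. The program derived at the lower node is safe from $r'$, and hence from $r$. Since $N$ is in tail position, this program can replace the one at the upper node. That contradicts minimality. So the derivation is never cut, and the root is accepted. ∎
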